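\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DM}{{\mathcal{DM}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\TZ}{\operatorname{Tz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Tot}{\operatorname{Tot}}
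\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Forget}{\operatorname{Forget}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\SmProj}{{\mathbf{SmProj}}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\br}{\mathbin{|}}

\begin{document}
\title{A short construction of mixed motives over $k[t]/(t^{m+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Park constructed a triangulated category of motives over
$k[t]/(t^{m+1})$ whose Ext groups are sums of higher Chow groups and additive
higher Chow groups. Their proof rests on a moving lemma for additive cycles
and on a theory of partial dg-categories. We give a proof that uses neither.
The category is obtained from an explicit dg-category, and no additive cycle
is ever moved.
\end{abstract}

\maketitle

\section{Introduction}
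Fix a perfect field $k$. Bloch's higher Chow groups \cite{Bl1} cannot tell a
scheme from its reduction. The additive higher Chow groups, which originate
with Bloch and Esnault \cite{BE} and were developed in \cite{R}, \cite{P} and
\cite{KL}, are meant to supply the missing part for the thickenings
$X[t]/(t^{m+1})$. Krishna and Park \cite{KP} showed that the two kinds of
groups together are the Ext groups of one triangulated category, of which
Hanamura's category of motives is a retract. The purpose of this paper is to
give a simpler proof of their theorem.

We write $\SmProj/k$ for the category of smooth projective varieties, and
$\Sch'/k$ for that of quasi-projective schemes and proper morphisms. Let
$\DM(k)$ be Hanamura's category \cite{Ha1} with integral coefficients
\cite[Section~2]{KL}. The groups $\CH^r(X,n)$, $\TCH^r(X,n;m)$ and
$\TCH^r_{\log}(X,n;m)$ are recalled in Sections~\ref{sec:cycles} and
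\ref{sec:schemes}. Either of the two modulus conditions of \cite{KP} may be
used throughout.

\begin{thm}[{\cite[Theorem~1.1]{KP}}]\label{thm:main}
For every $m\ge0$ there is a triangulated category $\DM(k;m)$, equipped with
an object $\un\Z$ and Tate twists $(-)(r)$, with the following properties.
\begin{enumerate}
\item There are exact functors
\[
\DM(k)\xrightarrow{\ \iota\ }\DM(k;m)\xrightarrow{\ \Forget\ }\DM(k)
\]
whose composite is the identity. The functor $\iota$ is faithful. It is an
isomorphism for $m=0$, and it is not full for $m\ge1$.
\item There is a covariant functor $M:\SmProj/k\to\DM(k;m)$ with
$M(\Spec k)=\un\Z$. For $X$ of pure dimension $d$, the object
$h(X)=M(X)(-d)[-2d]$ satisfies
\[
\Hom(\un\Z,h(X)(r)[2r-n])=\CH^r(X,n)\oplus\TCH^r(X,n;m).
\]
\item If $k$ admits resolution of singularities, then $M$ extends to a functor
$M^c:\Sch'/k\to\DM(k;m)$. For $X$ of pure dimension $d$, smooth or not, the
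object $bm(X)=M^c(X)(-d)[-2d]$ satisfies
\[
\Hom(\un\Z,bm(X)(r)[2r-n])=\CH^r(X,n)\oplus\TCH^r_{\log}(X,n;m).
\]
\end{enumerate}
\end{thm}

The twist by $d$ is implicit in \cite{KP}. There, as here, $h(X)$ is the
symbol $(X,0)$ and a morphism $X\to Y$ acts by its graph, which is a map
$(X,\dim X)\to(Y,\dim Y)$. The twist cannot be left out: without it, the
localization triangle of \cite[Theorem~7.6]{KP} for a point of $\P^1$ would
make $\CH^1(\Spec k)\to\CH^1(\P^1)\to\CH^1(\A^1)$ exact. The morphism groups
between any two symbols are also those of \cite{KP}; see \eqref{eqn:hom}.
Tensor products, which \cite{KP} also discusses, are not part of the statement
above and are not treated here. Numbered references to \cite{KL}, \cite{KP}
and \cite{KP2} are to the arXiv versions.

The proof in \cite{KP}, the only one we know of, extends the construction of
Bondal and Kapranov \cite{BK} to partially defined compositions. To apply this
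extension it needs the moving lemma for additive cycles, which is the main
theorem of \cite{KP2}, and a refinement of it. Part (3) also uses the blow-up
formula for additive higher Chow groups. We use none of these. The product of
two additive cycles is zero by definition, so a nonzero composite has at most
one additive factor. That factor can stay where it is while the ordinary
factors are moved. Hence the strings of properly intersecting cycles are
quasi-isomorphic to all strings (Proposition~\ref{prop:key}), and it follows
that they generate a dg-category with the right cohomology
(Proposition~\ref{prop:hom}). All that we need to know about the modulus
condition follows from Lemma~\ref{lem:modulus}. The results that we quote
concern only ordinary cycles, resolution of singularities and homological
algebra.

Several ideas come from earlier work. Krishna and Levine \cite{KL} fix an
additive cycle and move an ordinary one to construct the action of higher Chow
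groups on additive ones. For ordinary cycles, Proposition~\ref{prop:key} is
Hanamura's statement on restricted tensor products \cite{Ha3}. Treating Bloch's
complex as a partial algebra and rectifying it is due to Kriz and May
\cite{KM}; see also \cite{W}. Our rectification is the classical bar--cobar, or
Boardman--Vogt \cite{BV}, construction, restricted to proper strings. A
different dg-model for $\DM(k)$ with rational coefficients, built from finite
correspondences, is given by Bondarko \cite{Bo}.

Section~\ref{sec:twisted} fixes conventions on twisted complexes, and
Section~\ref{sec:cycles} deals with the modulus condition. Proper strings are
studied in Section~\ref{sec:strings}. In Section~\ref{sec:DM} we construct
$\DM(k;m)$ and compare it with $\DM(k)$. Section~\ref{sec:schemes} defines the
motives of schemes and completes the proof of Theorem~\ref{thm:main}.

\section{Twisted complexes}\label{sec:twisted}
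Let $\sA$ be a dg-category whose morphism complexes lie in degrees $\le0$. We
write its composition with a dot. Consider families $K=(K^i)_{i\in\Z}$ of
finite formal sums of objects of $\sA$, almost all zero. A map $K\to L$ is a
matrix of morphisms of $\sA$. An entry of degree $l$ from a summand of $K^i$ to
a summand of $L^j$ is given the degree $l+j-i$, and its differential is
multiplied by $(-1)^j$. Matrices are multiplied without signs.

A \emph{twisted complex} is a pair $(K,p)$, where $p:K\to K$ has degree $1$ and
$dp+p\cdot p=0$. For degree reasons, $p$ strictly raises the index $i$. The
maps $u:(K,p)\to(L,q)$ form a complex $\sA(K,L)$ with differential
\begin{equation}\label{eqn:D}
Du=du+q\cdot u-(-1)^{\deg u}u\cdot p.
\end{equation}
Let $\Tr(\sA)$ be the category of twisted complexes with morphism groups
$H^0\sA(K,L)$. The shift, and the cone of a closed map $u$ of degree $0$, are
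\begin{equation}\label{eqn:cone}
K[1]=\bigl((K^{i+1})_i,-p\bigr),\qquad
\Cone(u)=\left(L\oplus K[1],\begin{pmatrix}q&u\\0&-p\end{pmatrix}\right).
\end{equation}

\begin{thm}[\cite{BK}, \cite{BS}]\label{thm:BK}
With these shifts and cones, $\Tr(\sA)$ is a triangulated category generated by
the objects of $\sA$. Its pseudo-abelian hull is also triangulated. A
dg-functor induces exact functors on both.
\end{thm}

\section{Cycle complexes and the modulus condition}\label{sec:cycles}
\subsection{Cycle complexes}
Let $\square=\P^1\setminus\{1\}$, with coordinate $y$. The function $x=1/(1-y)$
identifies $\square$ with $\A^1$. Let $B_n=\G_m\times\square^{n-1}$, with
coordinate $t$ on $\G_m$. The \emph{faces} of $\square^n$ and $B_n$ are obtained
by setting some of the $y_i$, possibly none, equal to $0$ or $\infty$. In terms
of $x_i$ these values are $1$ and $0$.

Let $V\subset X\times B_n$ be an integral closed subscheme, and let $\ov V^N$
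be the normalization of its closure in $X\times\P^1\times(\P^1)^{n-1}$. For
$I\subset\{1,\dots,n-1\}$, consider the inequality of divisors on $\ov V^N$
\begin{equation}\label{eqn:modulus}
(m+1)\{t=0\}\le\sum_{i\in I}\{y_i=1\}.
\end{equation}
The modulus condition $M_{sum}$ says that it holds for some $I$. The condition
$M_{ssup}$ says that it holds for some $I$ with at most one element. We fix one
of the two. As in \cite{BiS} and \cite{Kai}, we impose it also for $n=1$, where
it says that the closure of $V$ misses $t=0$. (This case is not written out in
\cite[Definition~4.3]{KP}, but the products of cycles used there require it.)

\begin{defn}
An \emph{ordinary} (resp.\ \emph{additive}) prime cycle on $X$ is an integral
closed subscheme of $X\times\square^n$ (resp.\ of $X\times B_n$, satisfying the
modulus condition) that meets all faces properly. Its degree is $-n$. It is
\emph{degenerate} if it is pulled back along a projection forgetting one factor
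$\square$. When $m=0$ we allow no additive cycles.

Let $\sZ_s(X;m)$ be the complex generated in degree $-n$ by the prime cycles of
dimension $s+n$, modulo the degenerate ones, with differential
$\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. For $X$ of pure
dimension $d$, put $\sZ^r(X;m)=\sZ_{d-r}(X;m)$.
\end{defn}

Thus $\sZ^r(X;m)=z^r(X,-\bullet)\oplus\TZ^r(X,-\bullet;m)$ is the sum of Bloch's
cubical complex and the additive cycle complex, and by definition
\[
H^{-n}\sZ^r(X;m)=\CH^r(X,n)\oplus\TCH^r(X,n;m).
\]

\subsection{The modulus condition as an equation}
The equations in the next lemma are of the same kind as the admissible
polynomials of Binda and Saito \cite{BiS}.

\begin{lem}\label{lem:modulus}
Let $X$ be projective. Then $V$ satisfies \eqref{eqn:modulus} if and only if an
equation
\begin{equation}\label{eqn:integral}
1+c_1t^{m+1}+c_2t^{2(m+1)}+\dots+c_Nt^{N(m+1)}=0
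\end{equation}
holds on $V$, where $c_j\in k[x_i:i\in I]$ has degree at most $j$ in each
variable.
\end{lem}
\begin{proof}
Let $F$ be the ample divisor $\sum_{i\in I}\{y_i=1\}$ on $(\P^1)^I$. The
sections of $\sO(jF)$ are the polynomials of degree at most $j$ in each $x_i$.
Let $\pi:\ov V^N\to(\P^1)^I$ be the projection. Then \eqref{eqn:modulus} says
that $\tau=t^{-(m+1)}$ is a section of $\pi^*\sO(F)$. Since $\pi$ is proper,
$\pi_*\sO$ is coherent, so the graded ring
$\bigoplus_{j\ge0}H^0(\pi^*\sO(jF))$ is finite over
$\bigoplus_{j\ge0}H^0(\sO(jF))$. A homogeneous equation of integral dependence
for $\tau$, divided by its leading term $\tau^N$, is \eqref{eqn:integral}.

Conversely, let $g$ be a local equation of $\pi^*F$. Then \eqref{eqn:integral}
shows that $g\tau$ is integral over the local ring. It is therefore regular,
because $\ov V^N$ is normal.
\end{proof}

The following consequences are known (\emph{cf.} \cite{KP2}, \cite{R}).

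\begin{cor}\label{cor:modulus}
$(1)$ Let $V\subset X\times B_n$ and $V'\subset X'\times B_{n'}$ be integral
and closed, with $X$ and $X'$ projective. Let $B_{n'}\to B_n$ be a face
inclusion or a projection forgetting some factors $\square$. Suppose that the
image of $V'$ in $B_n$ lies in that of $V$. If $V$ satisfies the modulus
condition, so does $V'$.

$(2)$ For $m\ge1$ we have $\TCH^1(\Spec k,1;m)\ne0$.
\end{cor}
\begin{proof}
For (1), pull back the equation \eqref{eqn:integral}.

For (2), identify the divisors on $\G_m$ with the functions $f\in k(t)$ such
that $f(0)=1$. Then $f\mapsto f'(0)$ is a nonzero homomorphism to $k$, and we
show that it kills boundaries. Take $t$ and $t^{m+1}x$ as coordinates on $B_2$.
For an additive prime curve $V\subset B_2$, the left side of
\eqref{eqn:integral} is a polynomial in these coordinates with constant term
$1$. So $V$ is cut out by a factor $g(t,t^{m+1}x)$ with $g(0,0)=1$. The two
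faces of $V$ are the divisors of $g(t,0)$ and $g(t,t^{m+1})$, which agree
modulo $t^2$.
\end{proof}

By (1), faces and push-forwards of additive cycles on projective schemes are
again additive cycles.

\section{Proper strings and the moving lemma}\label{sec:strings}
\subsection{Strings of correspondences}
A \emph{symbol} is a pair $(X,r)$ with $X\in\SmProj/k$ connected and $r\in\Z$.
For symbols $A=(X,r)$ and $B=(Y,s)$, put
\[
\sC(A,B)=\sZ^{\dim X-r+s}(Y\times X;m).
\]
The prime cycles generating this complex, degenerate ones included, will be
called \emph{letters} $a:A\to B$. Examples are the diagonal $\Delta_A:A\to A$
and the graph $\Gamma_f:(X,\dim X)\to(Y,\dim Y)$ of a morphism $f:X\to Y$.

A \emph{string} is a sequence $w=(a_1,\dots,a_n)$ of letters
$a_i:A_i\to A_{i-1}$, \emph{at most one of which is additive}. Let $X_i$ be the
variety of $A_i$, and let $a_i$ have codimension $e_i$ in
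$X_{i-1}\times X_i\times S_i$, where $S_i$ is some $\square^l$ or $B_l$. For a
face $F$ of $S_1\times\dots\times S_n$, let
\[
\langle w\rangle_F\subset X_0\times\dots\times X_n\times F
\]
be the part of $a_1\times_{X_1}\dots\times_{X_{n-1}}a_n$ lying over $F$. The
ambient variety is smooth, so each component of $\langle w\rangle_F$ has
codimension at most $e_1+\dots+e_n$. We call this sum the expected codimension.

\begin{defn}
A string is \emph{proper} if, for every substring $v$ of consecutive letters and
every face $F$, all components of $\langle v\rangle_F$ have the expected
codimension.
\end{defn}

For a proper string $(a,b)$, define $a\circ b$ as follows. Intersect the
pull-backs of $a$ and $b$ on $X_0\times X_1\times X_2\times S_1\times S_2$, and
push forward along $X_1$. Number the factors $\square$ of $S_2$ after those of
$S_1$. If $a$ is additive, multiply the result by $(-1)^{\deg b}$.

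\begin{lem}\label{lem:strings}
Let $w=(a_1,\dots,a_n)$ be a proper string.
\begin{enumerate}
\item It stays proper when a letter $a_i$ is replaced by a component of
$\partial_j^\epsilon a_i$, when a diagonal is inserted anywhere, or when a graph
is added on the left.
\item Each component $c$ of $a_i\circ a_{i+1}$ is a letter, and $w$ stays proper
when $a_i,a_{i+1}$ are replaced by $c$.
\item For proper strings $(a,b)$ and $(a,b,c)$ respectively,
\[
\partial(a\circ b)=\partial a\circ b+(-1)^{\deg a}a\circ\partial b,\qquad
(a\circ b)\circ c=a\circ(b\circ c).
\]
Diagonals are units, $\Gamma_f\circ a=(f\times1)_*a$, and a composite with a
degenerate factor is degenerate.
\end{enumerate}
\end{lem}
\begin{proof}
(1) After passing to a face, each new set $\langle v\rangle_F$ is contained in
an old one with the same ambient variety and the same expected codimension. A
diagonal or a graph leaves the fiber product unchanged, and raises the ambient
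dimension and the expected codimension by the same amount.

(2) Let $v$ be a substring containing $a_i$ and $a_{i+1}$, and let $v'$ be the
result of the replacement. Then $\langle v'\rangle_F$ lies in the image of
$\langle v\rangle_F$ under the projection forgetting $X_i$. This projection
lowers codimension by at most $\dim X_i$, and the expected codimension drops by
exactly $\dim X_i$. This proves the required bounds. For $v=(a_i,a_{i+1})$ they
say that $c$ meets the faces properly. If one factor is additive, then $c$
satisfies the modulus condition by Corollary~\ref{cor:modulus}(1).

(3) By (1) and (2), all the intersections involved are proper intersections on
smooth varieties. So associativity, flat base change and the projection formula
\cite[Sections~1.7, 8.1, 8.2]{Fu} hold as equalities of cycles. They show that
both triple composites are the push-forward of the triple intersection, with
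the same sign. They also show that composition commutes with restriction to a
face. This gives the formula for $\partial$; the sign in the definition of
$a\circ b$ makes up for the factor $\square$ that an additive $a$ lacks. The
remaining assertions are immediate from the definition.
\end{proof}

\subsection{Moving the ordinary letters}
The only moving lemma that we use to compose cycles is Chow's moving lemma for
Bloch's complex, on which the definition of $\DM(k)$ already depends.

\begin{thm}[{\cite{Le}, \cite[Theorem~1.10]{KL}}]\label{thm:moving}
Let $X\in\SmProj/k$ be connected, let $\sW$ be a finite set of irreducible
locally closed subsets of $X$, and let $e:\sW\to\Z_{\ge0}$ be a function. The
ordinary prime cycles $V$ of codimension $r$ such that
\[
\codim_{W\times F}\bigl(V\cap(W\times F)\bigr)\ge r-e(W)
\]
for all $W\in\sW$ and all faces $F$ span a subcomplex of $z^r(X,\bullet)$ whose
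inclusion is a quasi-isomorphism.
\end{thm}

Such subcomplexes are called \emph{distinguished}. The next lemma is proved by
the usual stratification (\emph{cf.} \cite[Proposition~2.2]{KL}).

\begin{lem}\label{lem:moving}
Fix symbols $A,B$ and finitely many pairs $(w',w'')$ of proper strings, possibly
empty, such that $(w',a,w'')$ is a string for ordinary letters $a:A\to B$. The
ordinary letters $a$ for which all these strings are proper span a
distinguished subcomplex.
\end{lem}
\begin{proof}
Let $X,Y$ be the varieties of $A,B$, and let $r$ be the codimension of $a$. Only
substrings of the form $(v',a,v'')$ impose conditions on $a$. Given faces $F'$
and $F''$ for $v'$ and $v''$, put
$U=\langle v'\rangle_{F'}\times\langle v''\rangle_{F''}$, where an empty $v'$
contributes $Y$ and an empty $v''$ contributes $X$. There are finitely many such
$U$. Each is pure of the expected dimension and maps to $Y\times X$. The
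condition on $a$ is that its preimage in $U\times F$ have codimension at least
$r$, for each $U$ and each face $F$.

By generic flatness, $U$ is a finite union of integral locally closed
subschemes $U_\lambda$, each flat and surjective over an integral locally closed
$W_\lambda\subset Y\times X$. Preimages under such maps have the same
codimension. So the condition reads
\[
\codim_{W_\lambda\times F}\bigl(a\cap(W_\lambda\times F)\bigr)
\ge r-\codim_UU_\lambda .
\]
Let $\sW$ consist of all the $W_\lambda$, and let $e(W)$ be the least value of
$\codim_UU_\lambda$ with $W_\lambda=W$.
\end{proof}

Put $\ov\sC(A,A)=\sC(A,A)/\Z\Delta_A$, and $\ov\sC(A,B)=\sC(A,B)$ for $A\ne B$.
Call a string \emph{reduced} if none of its letters is degenerate or a diagonal.
The reduced strings through given symbols $A_0,\dots,A_n$ form a basis of a
direct summand $T$ of the complex
\[
\ov\sC(A_1,A_0)\otimes\dots\otimes\ov\sC(A_n,A_{n-1}).
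\]
By Lemma~\ref{lem:strings}(1), the proper ones span a subcomplex $P$. All these
complexes are free and bounded above, so tensoring with them preserves
quasi-isomorphisms.

\begin{prop}\label{prop:key}
The inclusion $P\subset T$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Both complexes split according to the position of the additive letter, if there
is one. We treat one summand at a time, keeping the names $P$ and $T$, and use
induction on $n$. For $n=1$ we have $P=T$.

For $n\ge2$, at least one of the two end letters is ordinary. Suppose it is the
first; the other case is symmetric. Let $z$ and $\ov z$ be the ordinary summands
of $\sC(A_1,A_0)$ and $\ov\sC(A_1,A_0)$, and let $P'\subset T'$ be the complexes
for the last $n-1$ letters. Then
\[
P\ \subset\ \ov z\otimes P'\ \subset\ \ov z\otimes T'=T,
\]
and the second inclusion is a quasi-isomorphism by induction.

Filter the cokernel of the first inclusion by the conditions $\deg w\ge-j$, for
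$j=0,1,\dots$, on the basis elements $w$ of $P'$. This filtration is exhaustive.
Its graded pieces are sums of complexes $(z/z_w)\otimes w$, where $z_w$ is
spanned by the letters $a$ such that $(a,w)$ is proper. Here we use that $z_w$
contains the diagonal when $A_0=A_1$. Each $z/z_w$ is acyclic by
Lemma~\ref{lem:moving} and Theorem~\ref{thm:moving}.
\end{proof}

\section{The category $\DM(k;m)$}\label{sec:DM}
\subsection{The dg-category $\sA_m$}
We compose letters formally, and adjoin a homotopy from the formal composite to
the true one wherever the latter is defined.

A \emph{word} is a string with a separator between each two adjacent letters.
A separator is either a dot, of degree $0$, or a bar, of degree $-1$. We require
that each run of letters joined by bars be a proper string. For example,
$a\br b\cdot c$ is a word whenever $(a,b,c)$ is a string and $(a,b)$ is proper.
The degree of a word is the sum of the degrees of its letters and separators.

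\begin{defn}\label{defn:A}
The objects of $\sA_m$ are the symbols. The graded group $\sA_m(A,B)$ is
generated by the words from $A$ to $B$, subject to two relations:
\begin{enumerate}
\item[(i)] a word with a degenerate letter, or with a diagonal next to a bar, is
zero;
\item[(ii)] the diagonals are units for the dot.
\end{enumerate}
Two words are composed by joining them with a dot. The composite is zero if both
contain an additive letter. The differential acts on the letters and separators
of a word by the graded Leibniz rule, with
\[
da=\partial a,\qquad d(\,\cdot\,)=0,\qquad d(\,|\,)=(\,\cdot\,)-(\,\circ\,).
\]
Here $\circ$ means that the two neighboring letters are to be composed, and the
result is expanded linearly.
\end{defn}

For instance,
\begin{equation}\label{eqn:bar}
d(a\br b)=\partial a\br b+(-1)^{\deg a}\,(a\cdot b-a\circ b-a\br\partial b).
\end{equation}

Let us check that $\sA_m$ is a dg-category. By Lemma~\ref{lem:strings}(1) and
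(2), $d$ sends words to sums of words. It is a derivation for the dot, so it
suffices to check $d^2=0$ on a word without dots. Allow $\circ$ for a moment as
a third separator, of degree $0$. The proper strings of length $n$ with
arbitrary separators then form a complex: it is the tensor product of the
complex of proper strings with $n-1$ copies of
$\Z(\,|\,)\to\Z(\,\cdot\,)\oplus\Z(\,\circ\,)$. By Lemma~\ref{lem:strings}(3),
carrying out the compositions is unambiguous and commutes with $d$. Hence
$d^2=0$.

The differential also respects the relations. This is clear for (ii), and for
degenerate letters it follows from Lemma~\ref{lem:strings}(3). If a diagonal is
next to exactly one bar, the only terms not killed by (i) are the two in which
that bar becomes $\cdot$ or $\circ$, and they cancel. If it occurs as
$a\br\Delta\br b$, the only such terms contain $(a\circ\Delta)\br b$ and
$a\br(\Delta\circ b)$, and they have opposite signs.

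The words on reduced strings, together with $\Delta_A$ if $A=B$, form a basis of
$\sA_m(A,B)$.

\begin{prop}\label{prop:hom}
The inclusion $\sC(A,B)\to\sA_m(A,B)$ of the one-letter words is a
quasi-isomorphism.
\end{prop}
\begin{proof}
Let $F_n$ be the subcomplex spanned by the words with at most $n$ letters. Then
$F_1=\sC(A,B)$, so it suffices to show that $F_n/F_{n-1}$ is acyclic for
$n\ge2$. In this quotient the terms of $d$ that involve $\circ$ or a diagonal
vanish. It is therefore a direct sum, over the sequences $B=A_0,\dots,A_n=A$, of
subcomplexes
\[
G\subset T\otimes J^{\otimes(n-1)},\qquad
J=\bigl[\,\Z(\,|\,)\xrightarrow{\ \sim\ }\Z(\,\cdot\,)\,\bigr].
\]
Filter both sides by the number of bars. The graded pieces split according to
the positions of the bars and of the additive letter. On each summand the
inclusion is a tensor product of summands of inclusions $P\subset T$, one for
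each run. By Proposition~\ref{prop:key}, the inclusion of $G$ is thus a
quasi-isomorphism. Since $J$ is contractible, $G$ is acyclic.
\end{proof}

\subsection{Definition of $\DM(k;m)$}
\begin{defn}
The triangulated category $\DM(k;m)$ is the pseudo-abelian hull of
$\Tr(\sA_m)$. We put $\un\Z=(\Spec k,0)$. The Tate twist $(-)(1)$ is the
automorphism induced by $(X,r)\mapsto(X,r+1)$, followed by $[-2]$.
\end{defn}

For disconnected $X$, we read $(X,r)$ and $(X,\dim X)$ as sums over the
components. By Proposition~\ref{prop:hom},
\begin{equation}\label{eqn:hom}
\Hom\bigl((X,r),(Y,s)[-n]\bigr)=\CH^e(Y\times X,n)\oplus\TCH^e(Y\times X,n;m),
\end{equation}
where $e=\dim X-r+s$. By \eqref{eqn:bar}, the composite of two properly
intersecting cycles is the class of their composite as correspondences.

The words with an additive letter span a square-zero dg-ideal of $\sA_m$, and
the other words span $\sA_0$. So we have dg-functors $\sA_0\to\sA_m\to\sA_0$.
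They induce exact functors
\begin{equation}\label{eqn:retract}
\DM(k;0)\xrightarrow{\ \iota\ }\DM(k;m)\xrightarrow{\ \Forget\ }\DM(k;0),
\end{equation}
whose composite is the identity.

\subsection{Comparison with $\DM(k)$}
We recall the definition of $\DM(k)$ from \cite{Ha1} and \cite[Section~2]{KL}.
It is the pseudo-abelian hull of the following category $\sD_{\rm fin}(k)$.
\begin{itemize}
\item The objects are twisted complexes $(K,p)$ of symbols. The entries of $p$
are ordinary cycles whose iterated composites are defined, and
$\partial p+p\circ p=0$.
\item The group $\Hom(K,L)$ is $H^0$ of a complex of matrices with the
differential \eqref{eqn:D}, read with $\partial$ and $\circ$. The entries range
over distinguished subcomplexes, chosen so that the composites with the entries
of $p$ and $q$ are defined and $D$ preserves the choice. Shrinking these
subcomplexes does not change $H^0$.
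\item Composition with the class of $u$ is induced by $v\mapsto v\circ u$, on
any such complex where this map is defined.
\end{itemize}
This category is triangulated by the shifts and cones \eqref{eqn:cone}. It is
generated by the symbols, since a twisted complex is an iterated cone of shifts
of its terms. (Other sign conventions differ from ours by rescaling matrix
entries by signs.)

We write $(q^*,a,p^*)$ for any string made of some components of entries of $q$,
then $a$, then some components of entries of $p$, all composable as matrix
entries. Either group may be empty. Since $p$ and $q$ raise the index, there are
only finitely many choices for the two groups. Longer patterns are read in the
same way.

Call an object $(K,p)$ \emph{proper} if all strings $(p^*)$ are proper. For
proper objects $(K,p)$ and $(L,q)$, let $N_m(K,L)$ be the group of matrices
spanned by the letters $a$, ordinary or additive, for which all strings
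$(q^*,a,p^*)$ are proper. By Lemma~\ref{lem:strings} it is a complex under $D$.
By Lemma~\ref{lem:moving}, $H^0N_0(K,L)$ is the group of morphisms from $K$ to
$L$ in $\sD_{\rm fin}(k)$.

We extend the bar to matrices like a matrix product, with the sign $(-1)^j$ for
a bar placed at a summand of index $j$. With this sign, the rule for $d$ in
Definition~\ref{defn:A} holds for matrices, with the degrees and differentials
of Section~\ref{sec:twisted}. For $u\in N_m(K,L)$ put
\[
\wt p=p+p\br p+p\br p\br p+\cdots,\qquad
\wt u=\sum q\br\cdots\br q\br u\br p\br\cdots\br p.
\]
The second sum runs over all numbers $\ge0$ of factors $q$ and $p$. Both sums
are finite.

\begin{lem}\label{lem:tilde}
The pair $\wt K=(K,\wt p)$ is a twisted complex over $\sA_0$, and
$u\mapsto\wt u$ is a chain map $N_m(K,L)\to\sA_m(\wt K,\wt L)$. It is a
quasi-isomorphism if $m=0$, or if $N_m(K,L)$ contains all matrices.
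\end{lem}
\begin{proof}
In $d(p\br\cdots\br p)$, each factor $p$ contributes $\partial p=-p\circ p$, and
each bar contributes $(\,\circ\,)-(\,\cdot\,)$. In the sum over all lengths the
terms containing $p\circ p$ cancel, and the dots leave
$d\wt p=-\wt p\cdot\wt p$.

In $d\wt u$, the terms containing $q\circ q$ or $p\circ p$ cancel in the same
way. The dots give $-\wt q\cdot\wt u+(-1)^{\deg u}\wt u\cdot\wt p$. In the
remaining terms $u$ is replaced by $\partial u$, by $q\circ u$, or by
$-(-1)^{\deg u}u\circ p$. Hence $D\wt u=\wt{Du}$.

Filter both complexes by the value of $j-i$ on the entries $K^i\to L^j$. The
filtration is finite, and on the graded pieces our map sends a letter to the
corresponding one-letter word. So the last assertion follows from
Proposition~\ref{prop:hom}, together with Lemma~\ref{lem:moving} when $m=0$.
\end{proof}

\begin{prop}\label{prop:compare}
The rule $K\mapsto\wt K$, $u\mapsto\wt u$ induces a canonical exact equivalence
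$\DM(k)\simeq\DM(k;0)$.
\end{prop}
\begin{proof}
Let $\sD'\subset\sD_{\rm fin}(k)$ be the full subcategory of proper objects. It
contains the symbols and is stable under shifts. Each of its morphisms is
represented by a closed $u\in N_0(K,L)$, and $\Cone(u)$ is then proper by the
definition of $N_0$. Since the symbols generate, the inclusion of $\sD'$ is an
exact equivalence.

We claim that the rule is a functor $\sD'\to\Tr(\sA_0)$. It preserves identities
by relation (i). Let $u\in N_0(K,L)$ be closed of degree $0$, and let $(L',q')$
be a third proper object. Consider the matrices $v\in N_0(L,L')$ for which all
strings $(q'^*,v,q^*,u,p^*)$ are proper. They form a subcomplex by
Lemma~\ref{lem:strings}, and their entries range over distinguished subcomplexes
by Lemma~\ref{lem:moving}. So every morphism $L\to L'$ is represented by such a
$v$, closed of degree $0$, and $v\circ u\in N_0(K,L')$ represents the composite.
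Put
\[
H=\sum q'\br\cdots\br q'\br v\br q\br\cdots\br q\br u\br p\br\cdots\br p .
\]
Compute $dH$ as in Lemma~\ref{lem:tilde}. The dots give
$-\wt{q'}\cdot H+\wt v\cdot\wt u-H\cdot\wt p$. The terms containing $v\circ u$
give $-\wt{v\circ u}$. All other terms cancel, by the equations for $p,q,q'$ and
by $Dv=0$, $Du=0$. Hence $DH=\wt v\cdot\wt u-\wt{v\circ u}$, which proves the
claim.

A shift changes the signs of both $p$ and the bars. It follows that the functor
commutes with shifts, and that it sends $\Cone(u)$ to $\Cone(\wt u)$. By
relation (i) it also preserves the maps $L\to\Cone(u)\to K[1]$, which are
matrices of diagonals. So it is exact. It is fully faithful by
Lemma~\ref{lem:tilde}, and its image contains the symbols. It is therefore an
equivalence, and we pass to pseudo-abelian hulls.
\end{proof}

\section{Motives of schemes}\label{sec:schemes}
Let $\Z\SmProj/k$ be the additive category generated by $\SmProj/k$, with
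disjoint unions as direct sums. Given a bounded complex $X^\bullet$ in it,
replace each variety $X$ by $(X,\dim X)$ and each morphism by its graph. By
Lemma~\ref{lem:strings}, strings of graphs are proper and
$\Gamma_g\circ\Gamma_f=\Gamma_{gf}$. So we obtain a proper object of
$\sD_{\rm fin}(k)$, compatibly with chain maps, homotopies, shifts and cones.
With Proposition~\ref{prop:compare} and \eqref{eqn:retract}, this gives an exact
functor
\[
M:K^b(\Z\SmProj/k)\longrightarrow\DM(k;0)\xrightarrow{\ \iota\ }\DM(k;m).
\]

\begin{lem}\label{lem:complexes}
For every symbol $(Y,s)$,
\[
\Hom\bigl((Y,s)[n],M(X^\bullet)\bigr)=H^{-n}\Tot\sZ_s(X^\bullet\times Y;m).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:strings}(1), any letter preceded by graphs is a proper string.
So $N_m((Y,s),X^\bullet)$ contains all matrices. By Lemma~\ref{lem:strings}(3)
it is the total complex on the right. Now apply Lemma~\ref{lem:tilde}.
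\end{proof}

Write $z_s(X)=\sZ_s(X;0)$. Bloch's localization theorem \cite{Bl2} says that for
a closed subscheme $Z$ of a quasi-projective scheme $X$, the map
\begin{equation}\label{eqn:loc}
z_s(X)/z_s(Z)\longrightarrow z_s(X\setminus Z)
\end{equation}
is a quasi-isomorphism (see \cite[Theorem~1.6]{KL} for the passage to cubical
complexes). Let $X'\to X$ be a projective morphism which is an isomorphism over
$X\setminus Z$, and let $Z'$ be the preimage of $Z$. Applying \eqref{eqn:loc}
twice, we see that $z_s$ takes the complex
\begin{equation}\label{eqn:blowup}
Z'\longrightarrow X'\oplus Z\longrightarrow X
\end{equation}
to a double complex with acyclic total complex.

Let $\sD_{\rm hom}(k)$ be the Verdier quotient of $K^b(\Z\SmProj/k)$ by the
thick subcategory generated by the complexes \eqref{eqn:blowup} in which
$Z\subset X$ are smooth and projective and $X'$ is the blow-up of $X$ along $Z$.

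\begin{prop}\label{prop:descend}
The functor $M$ factors through $\sD_{\rm hom}(k)$.
\end{prop}
\begin{proof}
Let $C$ be such a blow-up complex. We must show that $M(C)=0$. Since $M$ factors
through $\iota$, we may assume $m=0$. The complex $C\times Y$ is again of the
form \eqref{eqn:blowup}, so Lemma~\ref{lem:complexes} gives
$\Hom((Y,s)[n],M(C))=0$ for all $Y$, $s$ and $n$. The symbols generate
$\Tr(\sA_0)$, so $M(C)=0$.
\end{proof}

The definition of the logarithmic groups rests on the following theorem, which
is the extension criterion of Guill\'en and Navarro Aznar in the form given by
Krishna and Levine.

\begin{thm}[{\cite{GN}, \cite[Theorem~2.9]{KL}}]\label{thm:GN}
Suppose that $k$ admits resolution of singularities. The functor
$\SmProj/k\to\sD_{\rm hom}(k)$ extends to a functor
$M_{\rm hom}:\Sch'/k\to\sD_{\rm hom}(k)$, given on objects as follows. Choose a
projective compactification $\ov X$ of $X$ with boundary $Z$, and a cubical
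hyperresolution $Z_\bullet\to\ov X_\bullet$ of the inclusion $Z\to\ov X$. Then
$M_{\rm hom}(X)$ is represented by the cone $C(X)$ of the associated map of
complexes in $\Z\SmProj/k$.
\end{thm}

For $X$ of pure dimension $d$, the group $\TCH^r_{\log}(X,n;m)$ is by definition
the additive summand of $H^{-n}\Tot\sZ_{d-r}(C(X);m)$; see
\cite[Section~6]{KL} and \cite[Section~3]{KP2}. The ordinary summand is
$\CH^r(X,n)$, by the descent argument of \cite{Ha2}. Indeed, a cubical
hyperresolution is built by repeatedly replacing a scheme with the first two
terms of a complex \eqref{eqn:blowup} that ends in it, and such a step does not
change $\Tot z_s$ up to quasi-isomorphism. The augmentations and
\eqref{eqn:loc} therefore give quasi-isomorphisms
\[
\Tot z_s(C(X))\longrightarrow z_s(\ov X)/z_s(Z)\longrightarrow z_s(X).
\]
Hence
\begin{equation}\label{eqn:log}
H^{-n}\Tot\sZ_{d-r}(C(X);m)=\CH^r(X,n)\oplus\TCH^r_{\log}(X,n;m).
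\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(1) Identify $\DM(k)$ with $\DM(k;0)$ by Proposition~\ref{prop:compare}, and
take the functors \eqref{eqn:retract}. (To make the identification an equality,
replace the objects in the essential image of $\iota$ by the objects of
$\DM(k)$, each standing for its image. This changes $\DM(k;m)$ only by an
equivalence.) As $\Forget\circ\iota$ is the identity, $\iota$ is faithful. In
\eqref{eqn:hom}, the image of $\iota$ is the first summand. For $m\ge1$ the
second summand of $\Hom(\un\Z,\un\Z(1)[1])$ is nonzero by
Corollary~\ref{cor:modulus}(2), so $\iota$ is not full.

(2) Restrict $M$ to complexes concentrated in degree $0$. Then $M(X)=(X,d)$, so
$h(X)=(X,0)$ and $h(X)(r)[2r-n]=(X,r)[-n]$. The formula is a case of
\eqref{eqn:hom}.

(3) By Proposition~\ref{prop:descend} and Theorem~\ref{thm:GN}, the functor
$M^c=M\circ M_{\rm hom}$ is defined and extends $M$. Twisting and shifting both
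arguments gives
\[
\Hom\bigl(\un\Z,bm(X)(r)[2r-n]\bigr)=
\Hom\bigl((\Spec k,d-r)[n],M(C(X))\bigr).
\]
The formula now follows from Lemma~\ref{lem:complexes} and \eqref{eqn:log}.
\end{proof}

\end{document}
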